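# Radial distribution function of stiff polymers from ring closure to full extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the radial distribution function of a three-dimensional wormlike chain is, at any stiffness, exactly determined by the antisymmetric part of the extension distribution of a chain with parallel end tangents. From this identity we derive a closed expression in complete elliptic integrals and a theta series. Its relative error is of order $(L/\ell_p)^2$, uniformly in the end-to-end distance, and it has no adjustable parameter. It contains the Wilhelm–Frey and Shimada–Yamakawa formulas as limits and gives the first correction to the Gaussian theory of buckled chains. In particular, it yields the first correction to the ring-closure probability in closed form.

---

Filaments such as actin, microtubules and short DNA are often no longer than their persistence length $\ell_p$. Their conformations are described by the wormlike chain of Kratky and Porod [1], whose only parameter is $t=L/\ell_p$, with $L$ the contour length. The distribution $G(r)$ of the end-to-end vector connects this model to experiment. Its peak near full extension governs the elastic response [2], and its far tail near $r=0$ governs looping.

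These two regions have been treated by different methods. Wilhelm and Frey [3] obtained $G(r)$ from harmonic fluctuations about a straight rod. Kleinert and Chervyakov [4] developed systematic corrections to that expansion. The rod expansion fails at small $r$, where Shimada and Yamakawa [5] expanded about the looped elastica. Douarche and Cocco [6] extended the saddle-point approach to nonzero $r$. Guérin [7] derived an explicit closure probability for finite capture radius that is asymptotically exact for stiff chains, and his is the closest earlier result. Exact matrix and continued-fraction representations [8] must be evaluated numerically. The explicit formulas covering all $r$ [9] are interpolations without a controlled error.

In this letter we first prove an exact reflection identity for $G(r)$ in three dimensions. We then use it to go one order beyond the leading stiff-chain asymptotics, with a single formula that holds on all of $0\le r<1$. The leading term at fixed $r$ belongs to the work just cited. The identity, the correction at finite compression and the uniform formula are, to our knowledge, new. The asymptotic part uses standard WKB and Laplace expansions, and its error terms give the order of the remainder, not numerical bounds.

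We take $L$ and $k_BT$ as units and write $\kappa=1/t$. The unit tangent $\mathbf u(s)$ has energy $(\kappa/2)\int_0^1|\mathbf u'|^2ds$, and $G$ is the density of $\mathbf R=\int_0^1\mathbf u\,ds$. A force $f$ along the polar axis leads to the rotor problem [2]

$$
-\tfrac t2\,\mathcal L\psi_n-fx\,\psi_n=\epsilon_n\psi_n,\qquad \mathcal L=\partial_x(1-x^2)\partial_x , \tag{1}
$$

with $x=\cos\theta$ and $\int_{-1}^1\psi_n^2dx=1$. Setting $I_n=\int_{-1}^1\psi_n\,dx$, the partition function for free ends is

$$
Z(f)=\frac12\sum_n I_n^2e^{-\epsilon_n}=\frac{2\pi}{f}\int_{-1}^1 z\,G(|z|)\,e^{fz}dz . \tag{2}
$$

We compare this with a chain whose end tangents are parallel. Let

$$
q(z)=2\pi t\,\big\langle\delta\big(z-\mathbf R\cdot\mathbf u(0)\big)\,\delta\big(\mathbf u(1),\mathbf u(0)\big)\big\rangle ,
$$

where the second $\delta$-function lives on the unit sphere. Its transform is

$$
Z_c(f)=\int_{-1}^1 q(z)e^{fz}dz=t\sum_n\psi_n(1)^2e^{-\epsilon_n}. \tag{3}
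$$

Our first result is that, **for every stiffness,**

$$
\boxed{\,4\pi r\,G(r)=q(r)-q(-r)\,}. \tag{4}
$$

The proof uses the classical relation $(\mathcal L_x-\mathcal L_y)(x-y)^{-1}=0$, which underlies Neumann's integral for the Legendre functions. Define the principal-value integral

$$
\chi(x)=\mathrm P\!\int_{-1}^1\frac{\psi_n(y)}{x-y}\,dy .
$$

For $x$ off the real interval, $\mathcal L$ can be moved onto $\psi_n$ without boundary terms, because $1-y^2$ vanishes at the endpoints. We use Eq. (1), write $y=x-(x-y)$, and average the limits from above and below the interval. This gives

$$
\mathcal L\chi+2\kappa(\epsilon_n+fx)\chi=2\kappa fI_n .
$$

Multiplying by $\psi_n$ and integrating, we obtain

$$
\big[(1-x^2)(\psi_n\chi'-\chi\psi_n')\big]_{-1}^{1}=2\kappa fI_n^2 .
$$

The function $\chi$ equals $\psi_n\ln[(1+x)/(1-x)]$ plus a smooth function. Hence $(1-x^2)\chi'\to2\psi_n(\pm1)$ at the two ends, and

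$$
fI_n^2=t\,[\psi_n(1)^2-\psi_n(-1)^2]. \tag{5}
$$

Reversing $f$ replaces $\psi_n(x)$ by $\psi_n(-x)$ and leaves $\epsilon_n$ unchanged. Summing Eq. (5) with weights $e^{-\epsilon_n}$ therefore gives $2fZ(f)=Z_c(f)-Z_c(-f)$. Inverting the transforms (2) and (3) proves Eq. (4).

The identity removes the main obstacle to a uniform treatment. A free chain at $r>0$ has one rotational zero mode, while a closed loop has three. The function $q$ involves a single scalar constraint, and nothing special happens to it at $z=0$.

A path integral for $q$ follows by substituting $\varphi=\sqrt{\sin\theta}\,\psi$ in Eq. (1) and comparing with the radial Laplacian in the plane:

$$
q(z)=\Big\langle e^{\,t\int V_0(|\mathbf X|)ds}\;\delta\Big(z-\int\cos|\mathbf X|\,ds\Big)\Big\rangle . \tag{6}
$$

Here $\mathbf X$ is a planar Brownian bridge with weight $\exp(-\frac\kappa2\int|\mathbf X'|^2ds)$, and paths reaching $|\mathbf X|=\pi$ are discarded. The potential is $V_0(\theta)=(1+\sin^{-2}\theta-\theta^{-2})/8$, with $V_0(0)=1/6$.

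We next identify the dominant contour. Suppose the polar angle has maximum $\theta_0$, and write $c=\cos\theta_0=1-2k^2$. With $K$ and $E$ the complete elliptic integrals of modulus $k$, define

$$
S(c)=\int_{-\theta_0}^{\theta_0}\sqrt{2(\cos\theta-c)}\,d\theta=8[E-(1-k^2)K].
$$

This function satisfies $S'=-2K$ and $(1-c^2)S''=S/4$. We also abbreviate

$$
h=z-c,\qquad b=\frac{h^2}{1-c^2},\qquad \gamma=\frac{ch}{1-c^2},\qquad M=1+b. \tag{7}
$$

Since $\theta$ must climb to $\theta_0$ and return, $S\le\int|\theta'|\sqrt{2(\cos\theta-c)}\,ds$. The Cauchy–Schwarz inequality then shows that the bending energy is at least $\kappa W(c)$, where $W=S^2/4h$.

Regard $F=\ln W$ as a function of $\tau=-\ln h$ at fixed $z$. Then

$$
F_\tau=1+2hS'/S,\qquad F_{\tau\tau}=\tfrac12(M-F_\tau^2). \tag{8}
$$

Every stationary point is a nondegenerate minimum, so there is only one. Its modulus and its value $U=\min W$ are given by

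$$
z=\frac{2E}{K}-1,\qquad U=\lambda h,\qquad \lambda=4K^2=-\frac{dU}{dz}. \tag{9}
$$

The bound is attained by the planar Euler elastica $\sin(\theta/2)=k\,\mathrm{sn}(2Ks)$, which carries the compressive force $\kappa\lambda$. The energy $U(z)$ is strictly convex.

The only zero mode is rotation about the axis. Indeed, the radial fluctuation operator $-\partial_s^2-\lambda\cos\theta$ has the nodeless eigenfunction $\sin(\theta/2)$ with eigenvalue $\lambda k^2>0$. As $k\to0$ this mode is fixed by the constraint, and the higher modes keep a gap.

We can now state the second result. Determine $k$ from $z$ by Eq. (9), evaluate the quantities (7) there, and set

$$
\boxed{\,Q(z)=\frac{2\kappa\lambda}{\sqrt M}\;e^{3t/16}\,[1+t\,a(z)]\;\Psi(\kappa U)\,}, \tag{10}
$$

$$
\Psi(y)=\sum_{m=1}^\infty(-1)^{m+1}m^2e^{-m^2y},
$$

$$
a=\frac{1-4\gamma}{48}+\frac1U\left[\frac{b(\gamma-4\gamma^2-3b)}{2M^2}+\frac{5b^2(1-\gamma)^2}{3M^3}\right]. \tag{11}
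$$

Then, **uniformly for $0\le r<1$,**

$$
\boxed{\,G(r)=\frac{Q(r)-Q(-r)}{4\pi r}\,\big[1+O(t^2)\big]\,}. \tag{12}
$$

At $r=0$ the limit is understood. For $r>1/2$ the term $Q(-r)$ is to be omitted, since $q(-r)$ is then exponentially small relative to $q(r)$.

The result of Ref. [3] follows on replacing $\lambda$ by $\pi^2$, $U$ by $\pi^2(1-r)$, and $M$ and $1/r$ by one, and dropping the mirror term and the corrections in $t$. We derive Eq. (12) first at fixed $z$, then near the rod, and then show that the remainder is uniform.

For fixed $z<1$ we evaluate Eq. (3) under compression, where it is a sum of positive terms. Put $f=-\kappa\lambda$ with $\lambda>\pi^2$ treated as a free parameter, and write $\epsilon=\kappa\lambda c$ and $\Lambda=\kappa\sqrt\lambda$. Equation (1) becomes

$$
\varphi''=(\Lambda^2g-V)\varphi,\qquad g=2(\cos\theta-c),\qquad V=\tfrac14(1+\sin^{-2}\theta).
$$

The pole $\theta=0$ lies under a barrier that ends at $\theta_0$. The WKB momentum there is

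$$
p=\Lambda\sqrt g+\frac1\Lambda\left[-\frac{V}{2g^{1/2}}+\frac{g''}{8g^{3/2}}-\frac{5g'^2}{32g^{5/2}}\right]+O(\Lambda^{-3}).
$$

The solution with $\psi(1)=1$ starts as $\sqrt\theta$ times a modified Bessel function. It continues through the barrier as $(2\pi p)^{-1/2}\exp\int_0^\theta p\,d\theta$. Beyond the turning point it is $C|p|^{-1/2}\sin\Phi$, where $\Phi$ is the WKB phase and

$$
C^2=\frac2\pi e^{\sigma},\qquad \sigma=\int_{-\theta_0}^{\theta_0}p\,d\theta .
$$

Integrals that diverge at $0$ or $\theta_0$ are taken as finite parts. This prescription reproduces the first corrections, $1/8\zeta$ and $5/72\zeta$, in the large-argument series of the Bessel and Airy functions. The connection therefore has relative error $O(t^2)$ [10].

Integration by parts gives

$$
\int g''g^{-3/2}=\tfrac32\int g'^2g^{-5/2},\qquad
\int \frac{g^{-1/2}}{\sin^{2}\theta}=\int g^{-3/2}\cos\theta=-\tfrac12S'-cS''.
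$$

Together with $g''=-2\cos\theta$ and $\int g^{-1/2}=-S'$, this yields

$$
\sigma=\Lambda S-\frac{S_1}{\Lambda}+O(t^3),\qquad S_1=-\frac5{24}S'-\frac c6S''. \tag{13}
$$

The norm follows from the identity $(\varphi'\partial_\epsilon\varphi-\varphi\,\partial_\epsilon\varphi')'=2\kappa\varphi^2$. We apply it to the solutions regular at the two poles and match them in the allowed region. Their total phase increases by $\pi$ per level, so $\int\varphi^2d\theta=\frac{\pi t}2C^2\,dn/d\epsilon$. For the normalized eigenfunctions this means

$$
t\,\psi_n(1)^2=e^{-\sigma}\,\frac{d\epsilon_n}{dn}\,[1+O(t^2)] .
$$

The summand of Eq. (3) is now controlled by $\exp[-\kappa(\lambda c+\sqrt\lambda S)]$. It has a single peak, at $2K=\sqrt\lambda$, which spans of order $\kappa^{1/2}$ levels. Replacing the sum by an integral is thus accurate beyond all powers of $t$. With $\mu=\kappa\lambda$,

$$
Z_c(-\mu)=\mu\int dc\;e^{-\mu c-\sqrt{\kappa\mu}\,S}\left[1+\frac{S_1}{\sqrt{\kappa\mu}}+O(t^2)\right], \tag{14}
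$$

where only a neighborhood of the peak matters.

The integrand can be inverted exactly at each $c$. The function $\mu^{j/2}e^{-\sqrt{\kappa\mu}S}$ is the Laplace transform, with respect to $h>0$, of

$$
(\pi h)^{-1/2}(4h)^{-(j+1)/2}H_{j+1}\big(\sqrt{\kappa W}\big)\,e^{-\kappa W},
$$

where $H_j$ is a Hermite polynomial. Using $j=2$ and $j=1$, and $dc=h\,d\tau$, we find

$$
q(z)=\frac{\kappa^{3/2}}{\sqrt\pi}\int d\tau\,e^\tau W^{3/2}e^{-\kappa W}\left[1+t\Big(\frac{2hS_1}{S}-\frac3{2W}\Big)+O(t^2)\right]. \tag{15}
$$

This asymptotic inversion is unambiguous. Since the minimizer is nondegenerate up to rotation, Eq. (6) has a loop expansion equal to $\kappa e^{-\kappa U}$ times a series in $t$. Since $U$ is strictly convex, each $\lambda$ probes a single $z$. A discrepancy in any coefficient would therefore appear in Eq. (14) at the same relative order.

We evaluate Eq. (15) by substituting $F=\ln U+\xi^2/2$. By Eq. (8), the $\tau$-derivatives of $F$ at the minimum are

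$$
F_2=\frac M2,\qquad F_3=\frac{b_\tau}2,\qquad F_4=\frac{b_{\tau\tau}}2-\frac{M^2}4 ,
$$

where

$$
b_\tau=-2b(1-\gamma),\qquad b_{\tau\tau}=2b(2-5\gamma+4\gamma^2+b).
$$

The Gaussian integral gives $2\kappa\lambda M^{-1/2}e^{-\kappa U}$. In the Jacobian $e^\tau d\tau/d\xi$, the relative coefficient of $\xi^2$ is

$$
J=\frac1{2F_2}-\frac{F_3}{2F_2^2}+\frac{5F_3^2}{24F_2^3}-\frac{F_4}{8F_2^2}.
$$

Expanding $W^{3/2}e^{-\kappa W}$ contributes a further $3t/8U$. At the minimum we also have $2hS_1/S=5/24-\gamma/12$. The total coefficient of $t$ is therefore

$$
\frac5{24}-\frac\gamma{12}+\frac{J-9/8}{U}=\frac3{16}+a(z),
$$

with $a$ as in Eq. (11). At fixed $z$ only the first term of $\Psi$ matters, so $q=Q\,[1+O(t^2)]$.

Near the rod, $1-z$ is of order $t$ and all terms of $\Psi$ contribute. Here we expand Eq. (6) directly, at fixed $\omega=\sqrt{tf}$. The harmonic theory gives $e^{-f}Z_c=\Omega\equiv\omega/\sinh\omega$. Each component of $\mathbf X$ has variance $t\Delta(s)$, with

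$$
\Delta(s)=\frac{\sinh\omega s\,\sinh\omega(1-s)}{\omega\sinh\omega}.
$$

The first correction comes from $V_0(0)$ and from the quartic term of the cosine. Since $\langle|\mathbf X|^4\rangle=8t^2\Delta^2$, it equals $t/6+(t\omega^2/3)\int\Delta^2ds$. Thus

$$
e^{-f}Z_c=\Omega\left[1+t\Big(\frac14+\frac1{8\sinh^2\omega}-\frac{\coth\omega}{8\omega}\Big)+O(t^2)\right]. \tag{16}
$$

To compare with Eq. (10), put $y=\kappa U$ and $\eta=U/\pi^2=ty/\pi^2$. The power series of $K$ and $E$ give

$$
1-z=\eta-\frac{\eta^2}4+\frac{\eta^3}{32}+\dots,\qquad
M^{-1/2}=1-\frac\eta8-\frac{3\eta^2}{128}+\dots,\qquad
a=\frac{3\eta}{128}+\dots \tag{17}
$$

We also have $\kappa\lambda\,|dz|=dy$ and $\int_0^\infty2\Psi(y)e^{-\omega^2y/\pi^2}dy=\Omega$. Powers of $y$ become derivatives with respect to $\omega^2$, and we obtain

$$
e^{-f}\!\int Q\,e^{fz}dz=\Omega+\frac t{16}\Big(3\Omega+\frac{d^2\Omega}{d\omega^2}\Big)+O(t^2).
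$$

This is identical to Eq. (16). Hence $Q$ is also correct through first order at fixed $(1-z)/t$. Because the calculation does not use WKB theory, it independently confirms the constant $3/16$.

It remains to show uniformity for $-1/2\le z<1$. Consider first $v=t/k^2\le1$, and rescale $\mathbf X=k\mathbf Y$ in Eq. (6). The bridge $\mathbf Y$ then has variance parameter $v$, and the constraint reads

$$
\int \frac{1-\cos k|\mathbf Y|}{k^{2}}\,ds=\frac{1-z}{k^2}.
$$

Both this constraint and the weight are analytic in $k^2$, including at $k=0$, and the minimizer stays nondegenerate there. Paths reaching $|\mathbf X|=\pi$ contribute less than any power of $t$. The ratio $q/Q$ is therefore a smooth function of $k^2$ and $v$, up to and including both axes.

Equation (15) shows that $q/Q-1=O(v^2)$ at fixed $k$. Equation (16) shows that $q/Q-1=O(k^4)$ at fixed $v$. Taylor's theorem in both variables then gives

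$$
q/Q-1=O(k^4v^2)=O(t^2).
$$

For $v\ge1$ the inverse transform is controlled by $\omega\simeq t/[2(1-z)]\gtrsim1$. The bridge then has variance of order $t/\omega$ and correlation length $1/\omega$, so connected diagrams of order $t^j$ scale as $t^j\omega^{1-j}$. Terms beyond Eq. (16) thus change $\ln q$ only by $O(t^2/\omega)=O(t(1-z))$. The same estimate holds for $\ln Q$, as follows from Eq. (17) and the Poisson-summed form of the series [3],

$$
\Psi(y)=\frac{\sqrt\pi}{y^{3/2}}\sum_{\ell=1}^\infty\Big[\frac{\pi^2(\ell-\frac12)^2}{y}-\frac12\Big]e^{-\pi^2(\ell-1/2)^2/y}.
$$

Since $1-z=O(t)$ in this region, the remainder is again $O(t^2)$.

Finally, the subtraction in Eq. (4) loses no accuracy. For $|z|\le1/2$ the remainder is smooth in $z$ and $Q'\simeq\kappa\lambda Q>0$, so $q'=Q'[1+O(t^2)]$. Integrating from $-r$ to $r$ gives Eq. (12) for $r\le1/2$. For larger $r$ the mirror term is negligible, because $U(-r)-U(r)\ge2\pi^2r$ and $U(-r)\simeq16/(1-r)$ as $r\to1$. This completes the derivation.

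Known moments provide a further check. With the weight $2\Psi(y)\,dy$, the averages of $\eta$, $\eta^2$ and $\eta^3$ are $t/6$, $7t^2/180$ and $31t^3/2520$. Equations (10) and (17) then give

$$
\int_0^1 rQ\,dr=1+O(t^3),
$$

so no normalization factor is needed. The normalized moments are

$$
\langle r\rangle=1-\frac t6+\frac{t^2}{45}+\dots,\qquad
\langle r^2\rangle=1-\frac t3+\frac{t^2}{12}-\frac{t^3}{60}+\dots
$$

The first agrees with Ref. [4]. The second agrees with the exact value $2(t-1+e^{-t})/t^2$, and its cubic term tests the slope of $a(z)$.

The function $S_1$ can be tested separately. Under tension the same WKB integrals give the quantization rule $\Lambda S+S_1/\Lambda=\pi(2n+1)$, with $\Lambda=\sqrt{\kappa f}$ and $\epsilon=-fc$. The resulting ground state, $\epsilon_0=-f+\omega-t/4-t^2/64\omega+\dots$, matches the strong-force expansion of Ref. [11].

The two ends of the distribution are of particular interest. At full extension the remainder above vanishes even for fixed $t$, because the expansion parameter is $t/\omega$. Equation (12) thus gives the exact limiting form at any stiffness,

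$$
G(r)\simeq\frac{t^{3/2}\,e^{t/4}}{8\pi^{3/2}(1-r)^{5/2}}\exp\Big[-\frac{t}{4(1-r)}\Big].
$$

At ring closure, Eq. (4) becomes $G(0)=q'(0)/2\pi$. Here $2E=K$, so that $c=-0.65223$, $\lambda=21.549$, $U=14.055$, and $b=-\gamma=c^2/(1-c^2)$. Along the elastica $dz/dc=M/2$, which gives $d\ln(\lambda/\sqrt M)/dz=c$ at $z=0$. Differentiating Eq. (10), we obtain

$$
G(0)=\frac{\lambda^2\sqrt{1-c^2}}{\pi t^2}\,e^{-U/t}\,\big[1+a_0t+O(t^2)\big], \tag{18}
$$

$$
a_0=\frac5{24}+\frac b{12}+\frac c\lambda\Big(1+\frac b3\Big)=0.2323 .
$$

The prefactor equals $112.04/t^2$, in agreement with Shimada and Yamakawa [5]. Their widely used formula carries the additional factor $e^{0.246t}$. Equation (18) shows that the asymptotic coefficient is $a_0$, slightly below $0.246$.

In conclusion, the radial distribution function of the three-dimensional wormlike chain reduces exactly to a one-dimensional extension distribution with parallel end tangents. For stiff chains this gives one explicit expression, correct through first order in $L/\ell_p$, from closed loops through buckled arcs to the fully stretched state. Distance histograms and looping probabilities at any capture radius can therefore be analyzed with the same function and a single value of $\ell_p$. The identity relies on the Legendre operator, and we have not obtained a counterpart in two dimensions. Equation (12) is also not intended for flexible chains, although Eq. (4) remains exact for them.
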